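# Global partial density of states: exact variances and their crossing in quasi-one-dimensional disordered wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the fluctuations of the reflected and transmitted global partial densities of states (GPDOS) of an isotropic disordered wire with $M$ modes. With time-reversal symmetry we prove that the ratio of their variances goes from $7/11$ in short wires to $21/5$ in long wires, for every $M$. The variances therefore always cross. In the insulator both grow as $e^{3L/2\xi}$, where $\xi$ is the localization length. For large $M$ we find both variances in closed form from the ballistic to the diffusive regime. They first cross at $4.63$ mean free paths, far below $\xi$. Without time-reversal symmetry this crossing disappears.

## I. Introduction

The density of states of an open conductor can be divided according to the lead through which carriers enter and the lead through which they leave. The resulting GPDOS $\nu_{\alpha\beta}$ govern the low-frequency response and are weighted reflection and transmission times [1,2]. In a coherent wire they vary strongly from sample to sample.

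Ruiz, Jódar and Gasparian [3] simulated wires with up to five modes. They observed that $\mathrm{var}(\nu_{\alpha\alpha})$ and $\mathrm{var}(\nu_{\alpha\beta})$ cross as the disorder grows, and proposed using the crossing to determine $\xi$. Related studies of multimode wires are also numerical [4,5].

Analytical results exist for chaotic cavities [6], for local densities in one dimension [7], and for delay times in wires that are semi-infinite or closed at one end [8–11]. Two papers are closest to ours. Grabsch and Texier [11] obtained second moments of the Wigner–Smith matrix from a matrix stochastic equation, in a geometry without transmission. Brouwer [12] calculated the variances of reflectance and transmittance of a thick absorbing wire. His formulas contain the diffusive variance of the sum $\nu_{\alpha\alpha}+\nu_{\beta\alpha}$. The separate variances require correlations between two different absorption rates. To our knowledge neither has been calculated for a multimode wire.

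Here we prove that the crossing exists for every $M$, find the exact behavior on both sides of it, and locate it in thick wires.

Section II defines the model. Section III treats arbitrary $M$, Section IV treats thick wires, and Section V concludes. The longer derivations are in the Appendices.

## II. The model and analytical procedures

We use the standard isotropic model of a weakly disordered wire [13,14], with $M$ equivalent modes of velocity $v_F$ and mean free path $\ell$. Lead $\alpha$ is on the left and lead $\beta$ on the right. Put $s=L/\ell$ and $\gamma=M+1$. With time-reversal symmetry (TRS), which is the case of Ref. [3], $\xi=\gamma\ell$ and $\langle\ln g\rangle\simeq-2L/\xi$.

Adding a thin slice on the left changes the scattering matrix according to the Itô equation

$$dS=dB-S\,dB^\dagger S-\tfrac12(1-\omega)(PS+SP)\,ds,\qquad S=\begin{pmatrix}r&t'\\ t&r'\end{pmatrix}.\tag{1}$$

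Initially $r=r'=0$ and $t=t'=1$. The projector $P$ selects lead $\alpha$. The reflection matrix $dB$ of the slice acts in that lead and is Gaussian, with $dB\,dB=0$ and

$$\langle dB_{ij}dB^*_{kl}\rangle=\begin{cases}(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\,ds/\gamma&\text{with TRS},\\ \delta_{ik}\delta_{jl}\,ds/M&\text{without TRS}.\end{cases}\tag{2}$$

Forward scattering only rotates the modes and drops out. An energy shift $\delta E$ enters through $\omega=2i\ell\,\delta E/\hbar v_F$, and real $\omega<0$ describes absorption.

The GPDOS are $\nu_{\alpha\beta}=(2\pi)^{-1}\mathrm{Im\,Tr}\,S_{\alpha\beta}^\dagger\partial_ES_{\alpha\beta}$. Since $S$ is analytic in $\omega$, the reflected and transmitted GPDOS in units of $\nu_0=\ell/hv_F$ are

$$\mathcal R=\frac{\nu_{\alpha\alpha}}{\nu_0}=\partial_\omega\mathrm{Tr}\,r^\dagger r,\qquad \mathcal T=\frac{\nu_{\beta\alpha}}{\nu_0}=\partial_\omega\mathrm{Tr}\,t^\dagger t .\tag{3}$$

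The derivatives are taken along the real axis at $\omega=0$.

We also need the conductance $g=\mathrm{Tr}\,t^\dagger t$ and the Wigner–Smith matrix $\mathcal Q=2S^\dagger\partial_\omega S\ge0$. Write

$$D_1=\mathrm{Tr}\,P\mathcal Q=\mathcal R+\mathcal T,\qquad \Theta=\mathrm{Tr}\,\mathcal Q=D_1+D_2 .$$

The slices are independent and statistically symmetric, so exchanging the leads leaves all averages unchanged. We call this mirror symmetry.

We denote the drift of an observable by $\mathcal LF$ and write $dF\,dG=\Gamma(F,G)\,ds$. Then $\mathcal L(FG)=F\mathcal LG+G\mathcal LF+\Gamma(F,G)$.

## III. var($\nu_{\alpha\alpha}$) and var($\nu_{\alpha\beta}$) vs $L$

We begin with short wires. Let $x$ be the distance of a slice from the left end, in units of $\ell$. Iterating Eq. (1) gives

$$r=\int e^{\omega x}dB(x),\qquad t=e^{(\omega-1)s/2}\Big[1-\iint_{x<x'}e^{\omega(x'-x)}dB^\dagger(x)\,dB(x')\Big].$$

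The omitted terms change $\mathcal R$ and $\mathcal T$ by $O(s^3)$ in root mean square. The fluctuating parts of $\mathcal R$ and $\mathcal T$ are therefore double Itô integrals $\iint k(x,x')\,\mathrm{Tr}\,dB^\dagger(x)dB(x')$, with $k=x+x'$ and $k=-(s+|x-x'|)$ respectively.

Such an integral has variance $c_M\iint k^2$, where $c_M=2M/(M+1)$ with TRS and $c_M=1$ without. Hence

$$\mathrm{var}\,\mathcal R=\tfrac76c_Ms^4+O(s^5),\qquad \mathrm{var}\,\mathcal T=\tfrac{11}6c_Ms^4+O(s^5).\tag{4}$$

Our first main result, proved in Appendix A, concerns the opposite limit. *With TRS, for every $M\ge1$ there is a constant $K_M>0$ such that, as $L\to\infty$,*

$$\mathrm{var}\,\mathcal R=[21+o(1)]\,K_M\,e^{3L/2\xi},\qquad \mathrm{var}\,\mathcal T=[5+o(1)]\,K_M\,e^{3L/2\xi}.\tag{5}$$

The variances are continuous in $L$. By Eqs. (4) and (5), they cross for every number of modes.

The transmitted GPDOS is typically exponentially small in the insulator [3], yet its variance grows exponentially. The proof shows that the second moments come from samples in which one delay time and one transmission eigenchannel dominate. This is why the exponent and the ratio do not depend on $M$.

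## IV. Thick wires and discussion

Our second main result is derived in Appendix B. Let $u=1+s$. *As $M\to\infty$ at fixed $s$, the fluctuations of $g$, $\mathcal R$ and $\mathcal T$ become jointly Gaussian.* Define

$$f=\frac{s^4}{28350\,u^8}\big(524u^8+2096u^7+2000u^6+1120u^5+340u^4+2056u^3+7194u^2+7770u+9975\big).\tag{6}$$

*Up to corrections $O(1/M)$, one has with TRS*

$$\mathrm{var}\,\mathcal R=2f,\qquad \mathrm{var}\,\mathcal T=2f+\frac{s^4}{315u^5}\big(140+161u+92u^2+32u^3-4u^4-u^5\big),\tag{7}$$

*and without TRS*

$$\mathrm{var}\,\mathcal R=f,\qquad \mathrm{var}\,\mathcal T=f+\frac{2s^4}{45u^5}\big(5+6u+3u^2+u^3\big).\tag{8}$$

By Descartes' rule of signs, the quintic in Eq. (7) has exactly one positive root. The root is simple and lies at $u\approx5.629$. Fix any $s_0>4.63$. Appendix B shows that for large $M$ there is exactly one crossing in $0<s\le s_0$, at

$$L_c=s_c\ell\,[1+O(1/M)],\qquad s_c\approx4.629 .\tag{9}$$

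At this point $\langle g\rangle\simeq M/u\approx0.18M$, so a thick wire is still a good metal. The crossing measures the mean free path. It gives the localization length only through $\xi=(M+1)\ell$, that is, $\xi/L_c\approx0.216M$. This fixes, for thick isotropic wires, the ratio left undetermined in Ref. [3].

In the diffusive limit $s\gg1$, Eq. (7) gives

$$\mathrm{var}\,\mathcal R\simeq\tfrac{524}{14175}s^4,\qquad \mathrm{var}\,\mathcal T\simeq\tfrac{479}{14175}s^4 .\tag{10}$$

Without TRS the difference in Eq. (8) is positive for all $s>0$, and both variances approach $\frac{262}{14175}s^4$. For large $M$ there is then no crossing in any fixed range of $L/\ell$. A magnetic field therefore removes the crossing (9).

## V. Conclusions

In the isotropic wire with TRS, the ratio $\mathrm{var}(\nu_{\alpha\alpha})/\mathrm{var}(\nu_{\alpha\beta})$ starts at $7/11$ and ends at $21/5$ for every $M$. In a thick wire it passes through one at $4.63\,\ell$ and takes the value $524/479$ in the diffusive regime.

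We have not calculated $K_M$, excluded further crossings at $L\gg\ell$, or treated the insulator without TRS. The lattice model of Ref. [3] has unequal mode velocities, which may change the constants in Eqs. (4) and (6)–(9).

## Appendix A: The insulating regime

Here TRS holds and $M$ is fixed. Constants may depend on $M$.

### 1. One delay time dominates

TRS gives $S^T=S$ and $\mathcal Q^T=S\mathcal QS^\dagger$. Put $\tilde P=S^\dagger PS$. Expanding $S^\dagger S=1+\omega\mathcal Q+\dots$ in Eq. (1) gives

$$d\mathcal Q=-\mathcal Q\,dB^\dagger S-S^\dagger dB\,\mathcal Q+\Big[-\tfrac12\{P,\mathcal Q\}+\frac{D_1\tilde P+\tilde P\mathcal Q\tilde P}{\gamma}+P+\tilde P\Big]ds .\tag{A1}$$

This equation is linear with bounded coefficients, so all moments are finite. It gives $\mathcal L\Theta=2M$, hence $\langle D_1\rangle=Ms$. It also gives

$$\mathcal L\Theta^2=4M\Theta+\tfrac4\gamma\mathrm{Tr}\,P\mathcal Q\tilde P\mathcal Q,\qquad \mathcal L\,\mathrm{Tr}\,\mathcal Q^2=4D_1+\tfrac2\gamma\big[D_1^2+\mathrm{Tr}(P\mathcal Q)^2\big].$$

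By the Schwarz inequality, $\mathrm{Tr}\,P\mathcal Q\tilde P\mathcal Q\le\mathrm{Tr}(P\mathcal Q)^2\le D_1^2$. Integrating, with $\Phi=\langle\Theta^2\rangle$, we obtain

$$\langle\Theta^2-\mathrm{Tr}\,\mathcal Q^2\rangle\le4M^2s^2,\qquad \Phi\ge\langle\mathrm{Tr}\,\mathcal Q^2\rangle\ge2M^2s^3/3\gamma .\tag{A2}$$

The largest eigenvalue $\lambda$ of $\mathcal Q$ satisfies $\Theta(\Theta-\lambda)\le\Theta^2-\mathrm{Tr}\,\mathcal Q^2$. So in the mean of any quadratic form in $\mathcal Q$ with bounded coefficients, we may replace $\mathcal Q$ by its top component $\psi\psi^\dagger$, with $|\psi|^2=\lambda$. The error is $O(s^2)$.

Below we apply $\mathcal L$ to such forms and then make this replacement. We also drop the source $P+\tilde P$, which contributes $O(s)$.

### 2. Drifts and brackets

The antiunitary involution $\psi\mapsto S^\dagger\psi^*$ commutes with $\mathcal Q$, so we can choose $S\psi=\psi^*$. Use the polar basis

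$$t=t'=\mathrm{diag}\sqrt{T_n},\qquad r'=-r=\mathrm{diag}\,\rho_n,\qquad \rho_n=\sqrt{1-T_n},$$

and write $\psi=(a,b)$. Solving $S\psi=\psi^*$ in each $2\times2$ block gives

$$2a_nb_n=\sqrt{T_n}\,\theta_n+i\sigma_n,\qquad \delta_n^2+\sigma_n^2=(1-T_n)\theta_n^2 .$$

Here $\theta_n=|a_n|^2+|b_n|^2$, $\delta_n=|a_n|^2-|b_n|^2$, and $\sigma_n$ is real. Define $\delta=D_1-D_2$, $c_n=\sqrt{T_n}\,b_n^*$, and

$$x_1=\sum T_n|a_n|^2,\quad x_2=\sum T_n|b_n|^2,\quad \Sigma=\sum T_n^2\theta_n,\quad z=\sum\sqrt{T_n}\,a_nb_n .$$

Since $\partial_\omega S=\frac12\psi^*\psi^\dagger$, we have $\mathcal T=\mathrm{Re}\,z=(x_1+x_2)/2$.

The noise in $dF$ is $-2\,\mathrm{Re\,Tr}\,A_F\,dB$ with $A_F$ symmetric, and $\gamma\Gamma(F,G)=4\,\mathrm{Re\,Tr}\,A_FA_G^\dagger$. For $F=g,\Theta,D_2,\mathcal T$, the matrix $A_F$ is the symmetric part of $t^\dagger tr^\dagger$, $aa^T$, $ac^T$ and $\partial_\omega(t^\dagger tr^\dagger)$, respectively.

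The drifts of $g$ and $\mathcal T$ follow from

$$\gamma\mathcal L\,\mathrm{Tr}\,t^\dagger t=(\mathrm{Tr}\,r^\dagger r-\gamma)\,\mathrm{Tr}\,t^\dagger t+\mathrm{Tr}\,t^\dagger t\,r^\dagger r$$

and its $\omega$ derivative. Using $-\rho_na_n=a_n^*-\sqrt{T_n}\,b_n$, we find

$$\begin{aligned}
&\gamma\mathcal Lg=-g^2-\textstyle\sum T_n^2, &&\gamma\mathcal LD_2=-\gamma\mathcal LD_1=gD_1+x_1,\\
&\gamma\mathcal L\mathcal T=g(D_1-2\mathcal T)+x_1-\Sigma, &&\gamma\Gamma(g,g)=4\textstyle\sum T_n^2(1-T_n),\\
&\gamma\Gamma(g,\Theta)=4x_1-2\Sigma, &&\gamma\Gamma(g,D_2)=2\textstyle\sum T_n^2\delta_n,\\
&\gamma\Gamma(\Theta,\Theta)=4D_1^2, &&\gamma\Gamma(\Theta,D_2)=4D_1\mathcal T,\\
&\gamma\Gamma(D_2,D_2)=2D_1x_2+2|z|^2,\quad &&\gamma\Gamma(\Theta,\mathcal T)=4D_1x_1-2\,\mathrm{Re}\,z^2 .
\end{aligned}\tag{A3}$$

### 3. One eigenchannel dominates

Let $\Lambda=g\Theta-2\mathcal T=\sum_n\theta_n(g-T_n)\ge0$. From Eq. (A3),

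$$\gamma\mathcal L\Lambda=2x_1-2gD_1+4g\mathcal T-\Theta\Big(g^2+\sum T_n^2\Big).$$

Averaged with its mirror image, this becomes

$$-\Lambda-\sum_n\theta_n\Big[(g-T_n)^2+\sum_{m\ne n}T_m^2\Big]\le-\Lambda .$$

The mirror average of $\gamma\Gamma(\Theta,\Lambda)$ is

$$E=\sum_mT_m\big[\Theta^2+(\delta-\delta_m)^2-\delta_m^2\big]-\Big(\sum_m\sqrt{T_m}\,\sigma_m\Big)^2+4\mathcal T^2-2\Theta\Sigma .$$

Bound the cross terms of the square by $2\sqrt{T_mT_n}|\sigma_m\sigma_n|\le T_m\sigma_n^2+T_n\sigma_m^2$. The triangle inequality in the plane gives $(\delta-\delta_m)^2+\sum_{n\ne m}\sigma_n^2\le(\Theta-\theta_m)^2$. Therefore

$$E\le2\Theta\Lambda+\sum T_m^2\theta_m^2+\Big(\sum T_m\theta_m\Big)^2-2\Theta\Sigma\le2\Theta\Lambda ,$$

because each of the two sums is at most $\Theta\Sigma$. Thus $\gamma\,\partial_s\langle\Theta\Lambda\rangle\le\langle\Theta\Lambda\rangle+O(s^2)$, and $\langle\Theta\Lambda\rangle=O(e^{s/\gamma})$.

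We now show that $\Phi$ grows strictly faster. By Eq. (A3) and mirror symmetry,

$$\gamma\,\partial_s\Phi=\Phi+\langle\delta^2\rangle+O(s^2).$$

The matrix $A_\delta$ is the symmetric part of $a(a-2c)^T$, so

$$\gamma\Gamma(\delta,\delta)\ge2D_1|a-2c|^2=2D_1(D_1-2x_1+2x_2).$$

The mirror average of the right side is at least $\frac12\Theta^2-2|\delta|\Theta$. Also $|\mathcal L\delta|\le2\Theta$. Hence, for some constant $C$,

$$\gamma\,\partial_s\langle\delta^2\rangle\ge\tfrac14\Phi-C\langle\delta^2\rangle-O(s^2).$$

By Eq. (A2), $s^2=o(\Phi)$. For small $\epsilon>0$ and large $s$, the sum $\Phi+\epsilon\langle\delta^2\rangle$ therefore grows at a rate of at least $(1+\epsilon/8)/\gamma$. Since $\delta^2\le\Theta^2$, there is $\zeta>0$ with

$$\langle\Theta\Lambda\rangle+s^2=O(e^{-2\zeta s}\Phi).\tag{A4}$$

### 4. Closed equations and the exponent

Let $T_1$ be the largest transmission eigenvalue. Then

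$$\Theta(g-T_1)\le\Lambda,\qquad g(\Theta-\theta_1)\le2\Lambda,\qquad \Lambda\le g\Theta .$$

In Eq. (A3) substitute the single-channel values

$$\sum T_n^k\to g^k,\quad x_i\to gD_i,\quad \Sigma\to g^2\Theta,\quad \sum T_n^2\delta_n\to g^2\delta,\quad |z|^2\to gD_1D_2 .$$

For $j=0,\frac12,1,2,\dots$ this gives

$$\begin{aligned}
\tfrac\gamma2\mathcal L(D_1^2g^j)&=g^jD_1^2\big[(j+1)(j+2)-(j+2)^2g\big],\\
\tfrac\gamma2\mathcal L(D_2^2g^j)&=g^j\big[j(j-1)D_2^2+(j+2)gD_2(2D_1-jD_2)\big],\\
\tfrac\gamma2\mathcal L(\Theta^2g^j)&=g^j\big[j(j-1)\Theta^2+4j\Theta D_1+2D_1^2-j(j+2)g\Theta^2\big].
\end{aligned}$$

The three bounds show that the errors are $O(\Theta\sqrt{\Theta\Lambda})$. For $j=\frac12$ one also uses $g^{-1/2}\Lambda\le\sqrt{\Theta\Lambda}$. By Eq. (A4) and the Schwarz inequality, their means are $O(e^{-\zeta s}\Phi)$.

Put $\Psi_j=\langle D_1^2g^j\rangle$ and $\Phi_j=\langle\Theta^2g^j\rangle$. Let a dot denote $d/dy$, where $y=2s/\gamma$. Mirror symmetry forces the first two lines above to have equal means. With errors $O(e^{-\zeta s}\Phi)$, we obtain

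$$\dot\Psi_j=(j+1)(j+2)\Psi_j-(j+2)^2\Psi_{j+1},\tag{A5}$$

$$(j+2)\Phi_{j+1}=(4j+2)\Psi_j,\tag{A6}$$

$$\dot\Phi_j=j(j+1)\Phi_j+2(1+j)(1-2j)\Psi_j .\tag{A7}$$

Equation (A6) at $j=0$ gives $\Phi_1\simeq\Psi_0\ge\Phi/4$. Since $g\le M$, it follows that $\Phi_{1/2}$ and $\Phi$ are comparable.

At $j=\frac12$ the last term of Eq. (A7) vanishes, and

$$\frac{d}{dy}\ln\Phi_{1/2}=\frac34+O(e^{-\zeta s}).$$

So $e^{-3y/4}\Phi_{1/2}$ has a positive finite limit. Note that $3y/4=3L/2\xi$.

### 5. The amplitudes

Take any sequence $y_k\to\infty$. The functions $e^{-3y_k/4}\Psi_j(y_k+y)$ and $e^{-3y_k/4}\Phi_j(y_k+y)$ are locally bounded, and so are their derivatives. Along a subsequence they converge for all $j$. We keep the same symbols for the limits. They are $O(e^{3y/4})$ on the whole real axis and obey Eqs. (A5)–(A7) exactly.

The limits $\Psi_j$ are moments of a positive measure $\mu_y(dg)$. Its support lies in $[0,1]$, because $\Theta^2(g-T_1)\le\Theta\Lambda$. Equation (A5) says that

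$$\partial_y\int\phi\,d\mu_y=\int g^{-2}\Delta(g^2\phi)\,d\mu_y,\qquad \Delta=g^2\partial_g(1-g)\partial_g ,$$

for polynomials $\phi$, and hence for all $\phi\in C^2[0,1]$.

The operator $\Delta$ is the radial Laplacian of the hyperbolic plane. Here $g=\mathrm{sech}^2(d/2)$ at distance $d$ from the origin, and the area element is proportional to $dg/g^2$. On $g>0$, the measure $\mu_y$ therefore has a density $d\mu_y/dg$ that is a nonnegative solution of the heat equation on that plane for all real $y$.

We use the theorem of Korányi and Taylor [15]. On a homogeneous Riemannian space, every nonnegative solution of the heat equation for $y<y_0$ is a positive superposition of solutions $e^{\kappa y}h$, with $h\ge0$ and $\Delta h=\kappa h$.

Thus $\Psi_1(y)=\int e^{\kappa y}m(d\kappa)$ with $m\ge0$. By uniqueness of Laplace transforms, $m$ does not depend on $y_0$. The bound $O(e^{3y/4})$ at both ends of the axis forces $\Psi_1=ke^{3y/4}$. The same bound and Eq. (A5) at $j=0$ give $\Psi_0=\frac{16}5\Psi_1$.

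Equations (A5) and (A6) now express all $\Phi_j$ with integer $j\ge1$ as fixed multiples of $\Psi_1$. These moments determine $\Phi_{1/2}$, whose limit is already known. So $k$ is positive and independent of the subsequence.

Finally, $\mathcal T=(g\Theta-\Lambda)/2$ and $\mathcal R=D_1-\mathcal T$. Equations (A4) and (A6) give, to leading order,

$$\langle\mathcal T^2\rangle=\tfrac14\Phi_2=\tfrac12\Psi_1=\tfrac5{32}\Psi_0,\qquad \langle\mathcal R^2\rangle=\Psi_0-\tfrac12\Phi_1+\tfrac14\Phi_2=\tfrac{21}{32}\Psi_0 .$$

The means of $\mathcal R$ and $\mathcal T$ are $O(s)$, so Eq. (5) follows.

## Appendix B: The thick wire

We extend the trace equations of Refs. [12,13] to two values $\omega_1,\omega_2$, keeping first order in each. Write $\mathrm{tr}=M^{-1}\mathrm{Tr}$ and restrict to $s\le s_0$.

### 1. Self-averaging

The normalized trace of any fixed product of $P,S,S^\dagger,\mathcal Q$ has bounded moments and fluctuates by $O(1/M)$ in every $L^p$ norm.

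To see this, vary $B$ by $\delta B$ at one point. The final $S$ changes by $G_1(\delta B-S\,\delta B^\dagger S)G_2$, where

$$dG_1=-\big[S\,dB^\dagger+\tfrac12(1-\omega)P\,ds\big]G_1,\qquad dG_2=-G_2\big[dB^\dagger S+\tfrac12(1-\omega)P\,ds\big].$$

Since $\|S\|=1$, Hölder's inequality bounds each Itô contraction in the drift of $\mathrm{tr}(G_i^\dagger G_i)^p$ by a constant times that trace. Gronwall's lemma then bounds its mean uniformly in $M$. The same argument applies to $\mathcal Q$ and $\partial_\omega G_i$, whose equations have sources built from matrices already bounded.

The squared gradient of a normalized trace with respect to the underlying white noise is thus $M^{-2}$ times a quantity with bounded moments. The Gaussian Poincaré inequality gives the claim. Averages of products of normalized traces therefore factorize at leading order.

### 2. Equations

Let $H=1-r^\dagger r$, $h=\mathrm{tr}\,H$ and $A=Hr^\dagger$. At $\omega=0$ let $Q$ be the upper left block of $\mathcal Q$ and $\hat A=Qr^\dagger$. Without TRS, Eq. (1) gives

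$$\begin{aligned}
dH&=-H\,dB^\dagger r-r^\dagger dB\,H+[(2\omega-1-h)H+h-2\omega]\,ds,\\
dQ&=-Q\,dB^\dagger r-r^\dagger dB\,Q+[2+\mathrm{tr}\,Q-Q-(1+\mathrm{tr}\,Q)H]\,ds,\\
dA&=H\,dB^\dagger(1-rr^\dagger)-r^\dagger dB\,A-A\,dB\,r^\dagger+[(3\omega-1-2h)A-2\omega r^\dagger]\,ds,\\
d\hat A&=Q\,dB^\dagger(1-rr^\dagger)-r^\dagger dB\,\hat A-\hat A\,dB\,r^\dagger+[2r^\dagger-(1+h)\hat A-(1+\mathrm{tr}\,Q)A]\,ds .
\end{aligned}$$

With TRS the drifts change by $O(1/M)$. At leading order $\mathrm{tr}\,Q=s$, and $h=1/u$ at $\omega=0$.

The centered variables $\mathrm{Tr}\,H$ and $D_1$ obey linear equations with deterministic coefficients, up to $O(1/M)$. Their noises are $-2\,\mathrm{Re\,Tr}\,A\,dB$ and $-2\,\mathrm{Re\,Tr}\,\hat A\,dB$, whose brackets self-average. The martingale central limit theorem therefore gives the joint Gaussian law, since $g=\mathrm{Tr}\,H$ and $\mathcal R=-\partial_\omega\mathrm{Tr}\,H$ at $\omega=0$.

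Consider first the case without TRS. A subscript $i$ means evaluation at $\omega_i$. Define

$$\eta=1-\mathrm{tr}\,r_1^\dagger r_2,\quad U_{12}=\mathrm{tr}\,A_1r_2,\quad V=\mathrm{tr}\,H_1H_2,\quad W=\mathrm{tr}\,A_1A_2^\dagger,$$

and $C=\mathrm{cov}(\mathrm{Tr}\,H_1,\mathrm{Tr}\,H_2)$. Put $k_i=\omega_i-h_i$ and $\kappa=\omega_1+\omega_2-2\eta$, and let a prime denote $d/ds$. The rule $dB\,K\,dB^\dagger=\mathrm{tr}K\,ds$ gives

$$\begin{aligned}
\eta'&=-\eta^2-(\omega_1+\omega_2)(1-\eta),\\
U_{12}'&=(2k_1+\kappa)U_{12}-2\omega_1(1-\eta)+h_1^2,\\
V'&=(k_1+k_2+\kappa)V+2k_1k_2-2\omega_1\omega_2,\\
W'&=(2k_1+2k_2+\kappa)W-2\omega_1U_{21}-2\omega_2U_{12}+V^2+2U_{12}U_{21},\\
C'&=2(k_1+k_2)C+2W .
\end{aligned}$$

Next set $\omega_1=0$, $\omega_2=\omega$, and define $\hat U=\mathrm{tr}\,\hat Ar_2$, $\hat V=\mathrm{tr}\,QH_2$, $\hat W=\mathrm{tr}\,\hat AA_2^\dagger$ and $\hat C=\mathrm{cov}(D_1,\mathrm{Tr}\,H_2)$. Then

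$$\begin{aligned}
\hat U'&=(\kappa-1/u)\hat U-uU_{12}+2(1-\eta)+s/u,\\
\hat V'&=(\kappa+k_2)\hat V-uV+2uh_2-2s\omega,\\
\hat W'&=(\kappa+2k_2-1/u)\hat W-uW+2U_{21}-2\omega\hat U+\hat VV+2\hat UU_{21},\\
\hat C'&=(2k_2-1/u)\hat C-uC+2\hat W .
\end{aligned}$$

Finally, let $q=\mathrm{tr}\,Q^2$, $Z=\mathrm{tr}\,\hat A\hat A^\dagger$ and $Y=\mathrm{var}\,D_1$. With a subscript 0 for $\omega_1=\omega_2=0$,

$$\begin{aligned}
q'&=-2q/u-2u\hat V_0+2s(s+2),\\
Z'&=-4Z/u-2u\hat W_0+4\hat U_0+2\hat U_0^2+qV_0,\\
Y'&=-2Y/u-2u\hat C_0+2Z .
\end{aligned}$$

At $s=0$, $\eta=V=1$ and the other unknowns vanish.

With TRS, Eq. (2) adds to each bracket a term in which one noise matrix is transposed. Since $A^T=A$, the covariances $C$ and $\hat C$ are doubled. For $D_1$ the extra trace is $Z^c=\mathrm{tr}\,\hat A^T\hat A^\dagger$. It obeys the equation for $Z$ with $qV_0$ replaced by $\hat V_0^2$. Then $\mathrm{var}\,D_1=Y+Y^c$, where $Y^c$ obeys the equation for $Y$ with $Z^c$ in place of $Z$.

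### 3. Solutions

The system is triangular, and each entry below can be checked by differentiation. First,

$$k_i=-1/u+\omega_ip,\qquad \kappa=-2/u+(\omega_1+\omega_2)p+\omega_1\omega_2m,$$

$$3u^2p=2u^3+1,\qquad 45u^3m=4u^6-15u^4+10u^3+6u-5 .$$

Expand $U_{12}=U_0+\omega_1U_1+\omega_2U_2+\omega_1\omega_2U_3$. Expand $V,W,C$ in the same way; for these, coefficients 1 and 2 coincide. Then $V_0=p/u^2$, $V_1=-2U_2$, and

$$\begin{aligned}
3u^4U_0&=u^3-1,\\
30u^5U_1&=-16u^6+30u^5-15u^3-9u+10,\\
90u^5U_2&=4u^6-5u^3-9u+10,\\
1890u^6U_3&=-64u^9+336u^7-252u^6-231u^4+210u^3-216u^2+462u-245,\\
630u^6V_3&=64u^9-280u^7+196u^6+161u^4-140u^3+90u^2-196u+105,\\
15u^7W_0&=2u^6+3u-5,\\
630u^8W_1&=-16u^9+28u^6+126u^4-140u^3+135u^2-378u+245,\\
28350u^9W_3&=1856u^{12}-9720u^{10}+7200u^9+7308u^7-6510u^6+11745u^5\\
&\quad-25200u^4+20500u^3-27864u^2+34335u-13650,\\
15u^6C_0&=u^6-6u+5,\\
315u^7C_1&=2u^9+14u^6-42u^4+35u^3-135u^2+231u-105,\\
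C_3&=f .
\end{aligned}$$

The hatted functions are

$$\hat U=p-1+\tfrac34m\omega,\quad \hat V=u-p-\tfrac32m\omega,\quad \hat W=2U_2+\omega\hat W_1,\quad \hat C=\hat C_0+\omega\hat C_1 .$$

The remaining solutions are

$$\begin{aligned}
3780u^6\hat W_1&=-275u^9+1365u^7-1008u^6-840u^4+735u^3-810u^2+1743u-910,\\
45u^4\hat C_0&=u^6-5u^3+9u-5,\\
630u^5\hat C_1&=-11u^9+91u^7-112u^6-14u^4+35u^3+144u^2-203u+70,\\
15u^2q&=4u^5-10u^3+5u^2+1,\\
315u^5Z&=40u^8-154u^6+112u^5+35u^3-35u^2+9u-7,\\
315u^5(Z-Z^c)&=3u^8-28u^6+42u^5-28u^3+18u-7,\\
315u^4Y&=11u^8-77u^6+98u^5-56u^3+35u^2-18u+7,\\
315u^4(Y-Y^c)&=u^8-14u^6+28u^5-56u^3+70u^2-36u+7 .
\end{aligned}$$

Without TRS, $\mathrm{var}\,\mathcal R=C_3$ and $\mathrm{var}\,\mathcal T=C_3+Y+2\hat C_1$. With TRS, $\mathrm{var}\,\mathcal R=2C_3$ and $\mathrm{var}\,\mathcal T=2C_3+Y+Y^c+4\hat C_1$. These are Eqs. (7) and (8).

As checks, the small-$s$ limits reproduce Eq. (4), and $C_0$ is the known conductance variance [13,14]. The diffusive limits of $C_1$ and $Y-Y^c$ agree with the weak-absorption expansion of Eq. (25) of Ref. [12].

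### 4. Location of the crossing

We have

$$\partial_s\mathrm{cov}(F,G)=\mathrm{cov}(\mathcal LF,G)+\mathrm{cov}(F,\mathcal LG)+\langle\Gamma(F,G)\rangle .$$

If $F$ and $G$ are $M$ times polynomials in normalized traces, so are $\mathcal LF$ and $\mathcal LG$, while $\Gamma(F,G)$ is such a polynomial without the factor $M$. By self-averaging, each $s$ derivative of the two variances is therefore bounded on $[0,s_0]$, uniformly in $M$.

Together with Eq. (4), this shows that $(\mathrm{var}\,\mathcal T-\mathrm{var}\,\mathcal R)/s^4$ and its derivative converge uniformly on $[0,s_0]$. With TRS the limit has a single simple zero, which gives Eq. (9). Without TRS the limit is strictly positive.
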